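# The Tight LP-Relative Competitive Ratio for Online Unit-density Knapsack Problems with Stochastic Arrivals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an advance reservation problem. A provider owns resources of fixed capacity, and requests arrive independently from known, time-varying distributions. Each request is either served in full by one resource or turned away. The goal is to maximize expected utilization.

This is the online unit-density knapsack problem with stochastic arrivals. Relative to its standard linear programming (LP) relaxation, the optimal competitive ratio was known to lie between 0.3557 and 0.4324. We show that it equals $(e-1)/(2e-1)\approx0.3873$, for one knapsack and for any number of knapsacks. A polynomial-time algorithm attains this ratio up to any $\varepsilon>0$. This also improves the best known guarantee against the offline optimum. The proof balances greedy acceptance against waiting for a large item, and uses phantom knapsacks to account for the items that greedy loses.

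## 1. Introduction

This paper considers a provider who sells fixed capacity to customers who book in advance. The provider has a demand forecast, but must answer each request before seeing the next. A request cannot be shortened or divided among resources, and its reward is the capacity it occupies. Stein et al. (2020) studied this model, motivated by applications such as the following.

**Example 1 (Clinic Sessions).** Patients ask for visits of different lengths, and each patient can attend only some sessions. A short visit booked today may leave no room for a long procedure requested tomorrow.

**Example 2 (Hard Advertising Budgets).** A platform assigns each impression to an advertiser and collects that advertiser's bid. Bids may be large relative to budgets, and a bid above the remaining budget cannot be collected.

We call requests *items* and resources *knapsacks*. The standard benchmark is an LP that enforces capacities only in expectation. Stein et al. (2020) guaranteed a 0.321 fraction of its value. Jiang et al. (2025) found the tight LP-relative ratio for *arbitrary* rewards, namely $1/(3+e^{-2})\approx0.319$. For rewards equal to sizes they obtained 0.3557, leaving the tight ratio undetermined. We determine it.

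### 1.1 Single-Knapsack Problem and Threshold Policies

Threshold policies for adversarial arrivals were analyzed by Ma, Simchi-Levi, and Zhao (2025). They identify two ways to lose. A low threshold lets a small item block a large one, and a high threshold waits for a large item that never comes. Their optimal threshold distribution balances the two. We use a similar balance for stochastic arrivals.

**Example 3 (Accept or Wait).** The capacity is 1. An item of size $x<1/2$ arrives first. It is followed by a Poisson number of items, with mean one, each slightly larger than $1-x$. Accepting the first item earns $x$, and waiting earns about $(1-x)(1-1/e)$. These agree at
$$c=\frac{e-1}{2e-1}\approx0.3873,$$
while the LP value is 1.

We prove that no instance is worse (**Theorems 1 and 2**). The difficulty is that small items can also block one another, and the tight example leaves no slack to pay for this.

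### 1.2 Generalization to Multi-Knapsack Problem and Summary of Results

Because the guarantee is relative to the LP, it extends to multiple knapsacks without loss (**Theorem 3**).

*Table 1. Lower and upper bounds on the competitive ratio. New results are in bold.*

| | Relative to the LP | Relative to the offline optimum |
|---|---|---|
| Stein et al. (2020) | [0.321, 0.5] | [0.321, 0.5] |
| After Jiang et al. (2025) | [0.3557, 0.4324] | [0.3557, 0.5] |
| This paper | **[0.3873, 0.3873]** | [**0.3873**, 0.5] |

We do not determine the exact ratio in the last column.

### 1.3 Related Works and Applications

Knapsack problems with stochastic arrivals go back to Papastavrou et al. (1996). For arbitrary rewards, constant guarantees follow from posted prices (Dütting et al. 2020) and from online contention resolution (Feldman et al. 2021).

The closest work is Jiang et al. (2025). Their 0.3557 guarantee comes from an invariant on the distribution of the load. Their upper bound of $(1-e^{-2})/2$ uses identical items slightly larger than half the capacity. Later work on knapsack contention resolution changes the arrival order (Ma, MacRury, and Stein 2025) or the relaxation (Goemans and Pan 2026).

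For adversarial arrivals, randomizing between greedy and a policy that starts at greedy's first blocked item is $1/2$-competitive (Böckenhauer et al. 2014, Han et al. 2015). Our phantom knapsacks iterate that restart. A phantom process that retains unserved items also appears in Ma, Simchi-Levi, and Zhao (2025), who use one for routing.

We also use several standard tools, and prove each in the form we need. They are the split of items at size $1/2$ (Stein et al. 2020), a load bound for First Fit (Johnson et al. 1974), size biasing (Arratia and Baxendale 2015), LP routing (Alaei et al. 2013), and rounding of monotone value functions (Halman et al. 2014).

**Roadmap.** Section 2 treats one knapsack, and Section 3 treats multiple knapsacks. The E-Companion contains the complete proof of Theorem 1.

## 2. Single Knapsack

The capacity is 1. Item $t\in[T]$ has size $d_t\in[0,1]$, where size zero means no arrival. The sizes are independent, with known finitely supported distributions. The algorithm sees $d_t$ before deciding on item $t$. We write $\mathsf{ALG}$ for its expected final load. The LP value is
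$$\mathsf{LP}=\min\Big\{1,\ \sum_t\mathbb E[d_t]\Big\},$$
which is at least the expected offline optimum. An item is *blocked* if it does not fit when it arrives.

### 2.1 Techniques for Analyzing the Optimal Policy

In Example 3, suppose we accept the first item with probability $c$ and wait otherwise. We earn
$$cx+(1-c)(1-x)(1-1/e)=c$$
for every $x$. So one random threshold balances the two scenarios over this whole family. Three steps extend the argument to general instances. Call an item *small* if its size is in $(0,1/2]$ and *large* if it exceeds $1/2$.

**Large items.** If waiting earns less than $c$, the expected total size of large items is limited. The limit is lower when those items are too large to fit beside the small ones. When they do fit, greedy earns more.

**Blocked small items.** We place the small items that greedy loses into phantom knapsacks. Each phantom knapsack runs a feasible online policy from the moment it opens. Its expected load is therefore at most $c$, unless the item that opens it is worth more than $c$ to an empty knapsack. That excess lowers the limit on large items further.

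**Overflow.** Removing one item from an overflowing collection of small items leaves a total above $1/2$. By independence, overflow can then be charged to outcomes on which greedy already does well.

### 2.2 A 0.3873-Competitive Algorithm Relative to the LP

**Definition 1.** Let $V_{T+1}(x)=x$ for $x\in[0,1]$, and let
$$V_t(x)=\mathbb E\big[\max\{V_{t+1}(x),\,V_{t+1}(x+d_t)\}\big],$$
where the second option is omitted if $x+d_t>1$. At load $x$, the algorithm accepts item $t$ if it fits and $V_{t+1}(x+d_t)\ge V_{t+1}(x)$.

This is the optimal online policy.

**Theorem 1.** *On every instance, the algorithm of Definition 1 satisfies $\mathsf{ALG}\ge\frac{e-1}{2e-1}\,\mathsf{LP}$.*

*Sketch Proof of Theorem 1.* Normalize the expected total size to 1, and suppose the optimal policy earns less than $c$. Let $a$ be the expected total size of small items. The limit on large items gives $a=a_0+\delta$, where $a_0$ is an explicit function of two parameters of the instance. The surplus $\delta\ge0$ dominates the excess values described above.

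The phantom knapsacks and the overflow bound give a strict upper bound on $a$ with two parts. One part depends only on the two parameters and is at most $a_0$. The other is at most $\delta$. Hence $a<a_0+\delta$, a contradiction. The E-Companion gives the details. ∎

#### 2.2.1 Tightness proof of the 0.3873-competitive algorithm

**Theorem 2.** *For every $c'>c$ there is an instance with $\mathsf{LP}=1$ on which every online algorithm earns less than $c'$.*

*Proof of Theorem 2.* Let $d_1=c$. Each of the next $n$ items has size $\ell=1-c+\varepsilon$ with probability $(1-c)/(n\ell)$, and size zero otherwise. The expected total size is 1.

If the first item is accepted, all later items are blocked and the load is $c$. Otherwise at most one later item fits, so the expected load is at most $\ell\,(1-(1-1/n)^n)$. This tends to $(1-c)(1-1/e)=c$ as $n\to\infty$ and $\varepsilon\to0$. ∎

## 3. Multiple Knapsacks

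Knapsack $j$ has capacity $C_j$. Independently over time, item $t$ has type $k$ with probability $p_{tk}$. It then has size and reward $d_{tkj}\in[0,C_j]$ in knapsack $j$, where zero encodes incompatibility. The benchmark is
$$\mathsf{LP}=\max_{x\ge0}\Big\{\sum_{t,k,j}p_{tk}d_{tkj}x_{tkj}\ :\ \sum_{t,k}p_{tk}d_{tkj}x_{tkj}\le C_j\ \ \forall j,\quad\sum_jx_{tkj}\le1\ \ \forall t,k\Big\}.$$
The conditional assignment probabilities of the offline optimum are feasible here, so $\mathsf{LP}$ bounds its expected value.

**Definition 2.** Compute an optimal solution $x$. When item $t$ has type $k$, route it to knapsack $j$ with probability $x_{tkj}$, using fresh randomness. Each knapsack applies Definition 1 to the items routed to it.

**Theorem 3.** *The algorithm of Definition 2 earns at least $c\cdot\mathsf{LP}$, and no online algorithm guarantees a larger fraction. For every $\varepsilon>0$, the guarantee $(c-\varepsilon)\,\mathsf{LP}$ is attainable in time polynomial in the input length and $1/\varepsilon$.*

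*Proof of Theorem 3.* The sizes routed to knapsack $j$ are independent over time. Their expected total $W_j$ is at most $C_j$, and $\sum_jW_j=\mathsf{LP}$. By Theorem 1, knapsack $j$ earns at least $cW_j$. Tightness follows from Theorem 2, with one disjoint copy of its instance per knapsack.

For the running time, fix $j$ with $W_j>0$, and let $d_t$ be the size routed to it. Let $U_t(y)\le W_j$ be the optimal expected future reward with remaining capacity $y$. Put $\widetilde U_{T+1}=0$. Obtain $\widetilde U_t(y)$ by rounding
$$\mathbb E\big[\max\{\widetilde U_{t+1}(y),\ d_t+\widetilde U_{t+1}(y-d_t)\}\big]$$
down to a multiple of $\varepsilon W_j/T$, omitting the second option when $d_t>y$.

By induction, $\widetilde U_t$ is nondecreasing and $0\le U_t-\widetilde U_t\le(T+1-t)\varepsilon W_j/T$. It therefore has at most $T/\varepsilon$ jumps. Each jump lies at zero or at a jump of $\widetilde U_{t+1}$, possibly shifted by a support point of $d_t$. So all these functions can be computed in polynomial time. By induction again, the policy that takes the better option in the display earns at least $\widetilde U_1(C_j)\ge(c-\varepsilon)W_j$. ∎

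## 4. Conclusion

With independent arrivals and rewards equal to sizes, the optimal LP-relative ratio is $(e-1)/(2e-1)$. A worst case consists of one certain item followed by a stream of items that barely fail to fit beside it. Any better guarantee against the offline optimum must therefore use a tighter benchmark than this LP.

Two questions remain. One is the exact ratio against the offline optimum. The other is whether the same constant is attainable on one knapsack without knowing the distributions.

---

# E-Companion: Proof of Theorem 1

## EC.1 Normalization and Notation

We use the constants
$$c\approx0.387300,\qquad L=1-c\approx0.612700,\qquad u=1-2c\approx0.225400,\qquad m=c-u\approx0.161900,$$
$$\lambda=m/c\approx0.418023,\qquad\kappa=c/L\approx0.632121,\qquad a^*=0.72\kappa\approx0.455127.$$
Note that $L/u=e$ and $L+m=2c$.

Let $W=\sum_t\mathbb E[d_t]$, and assume $W>0$. If $W>1$, discard each item independently with probability $1-1/W$. This cannot increase the optimal online value, so we may assume $W\le1$.

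Now divide all sizes and the capacity by $W$. The expected total size becomes 1, and the capacity is at least 1. We restrict attention to policies that accept an item only if the knapsack is empty or the resulting load is at most 1. Let $V_t$ denote the value function of this restricted problem, and put $v_t=V_t(0)$. It suffices to prove $v_1\ge c$.

**Assume for contradiction that $v_1<c$.** Then $v_t<c$ for all $t$.

Let $s_t=d_t\mathbf 1\{d_t\le1/2\}$, $S=\sum_ts_t$, and $a=\mathbb E[S]$. Define the excess values
$$\omega_t(d)=(V_{t+1}(d)-c)^+,\qquad\Omega=\sum_t\mathbb E[\omega_t(s_t)],\qquad\Omega_0=\sum_t\mathbb E[(s_t-c)^+].$$
For small $d$ we have $d\le V_{t+1}(d)\le1$, so $\Omega_0\le\Omega$.

Let $F$ be the size of the first large item and $M$ the size of the smallest one. Both are $\infty$ if no large item arrives. Put $g=(1-S-M)^+$, which is at most $(1/2-S)^+$.

## EC.2 Greedy and the Phantom Knapsacks

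Greedy accepts every item that keeps its load at most 1. Let $Y$ be its final load, so that $\mathbb E[Y]<c$. Let $B$ be the size of the large item it accepts, with $B=0$ if there is none.

Each small item blocked by Greedy goes into the first phantom knapsack of capacity 1 in which it fits. A new one is opened when necessary. Let $N$ be the number opened, and let $Z$ be the sum of $(d-c)^+$ over these blocked items. Finally, let
$$n(S)=\#\{j\in\mathbb Z_{\ge0}:S>1+2j/3\}.$$

**Lemma 1.** *On every sample path, $Y\ge\min\{S,1/2\}+g$ and $Y+Z\ge\min\{S,L\}$. Moreover, $\mathbb E[Z]\le2c\Omega_0$, and*
$$a<c-\mathbb E[g]-\tfrac u2\Pr(B>0,\ S>\tfrac12)+c\,\mathbb E[n(S)]+2c\Omega.\tag{1}$$

*Proof.* If no small item is blocked, then $Y\ge S$. If a small item $d$ is blocked, then $Y>1-d\ge1/2$ and $Y+(d-c)^+>L$. If $g>0$, the item $M$ fits beside all the small items, so Greedy accepts some large item and $Y>1/2>S+g$. This proves both pathwise bounds.

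A small item is blocked only if Greedy's current load exceeds $1/2$. This event is independent of the arriving size, and it has probability at most $2c$ by Markov's inequality. Hence $\mathbb E[Z]\le2c\Omega_0$.

Suppose item $t$, of size $d$, opens a phantom knapsack. Given the history, that knapsack follows a feasible online policy from load $d$. Its expected final load is thus at most $V_{t+1}(d)\le c+\omega_t(d)$. Since $S$ equals $Y-B$ plus the phantom loads,
$$a\le\mathbb E[Y]-\mathbb E[B]+c\,\mathbb E[N]+2c\Omega.\tag{2}$$

We next bound $N$. Suppose First Fit uses $k+1\ge2$ bins on small items. We claim their total size exceeds $1+2(k-1)/3$. Any two bins have total load above 1, so the claim holds if each of the first $k-1$ bins has load at least $2/3$.

Otherwise let $i\le k-1$ be the first bin with load below $2/3$. All items in later bins exceed $1/3$. Each of bins $i+1,\dots,k$ has load above $1/2$, so it holds at least two items and has load above $2/3$. Pairing bins $i$ and $k+1$ proves the claim.

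If $B=0$, apply the claim to the real and phantom knapsacks together, which gives $N\le n(S)$. If $B>0$, apply it to the phantom knapsacks alone, which gives $N\le n(S)+1$. By (2), it remains to check that
$$B-c\,(N-n(S))\ \ge\ g+\tfrac u2\mathbf 1\{B>0,\ S>\tfrac12\}.$$

- If $B=0$, then $g=0$ and the left side is nonnegative.
- If $B>0$ and $S>1/2$, then $g=0$ and the left side is at least $B-c>u/2$.
- If $B>0$, $S\le1/2$ and $N=0$, the left side is $B>g$.
- If $B>0$, $S\le1/2$ and $N=1$, then $S+B>1$. The left side is $B-c>L-S>g$. ∎

## EC.3 Two Parameters of the Instance

Give each sample path the weight
$$\chi=\begin{cases}0,&S\le1/2,\\ \min\{1,\ \Omega_0/(L-S)\},&1/2<S<L,\\ 1,&S\ge L.\end{cases}$$
Let $p=\mathbb E[\chi]$ and $q=\Pr(S>1/2)$. Lemma 1 gives $p\le q\le2c$. The two parameters are
$$z=\frac{\mathbb E[(1-\chi)\min\{S,1/2\}]}{1-p},\qquad h=\mathbb E[(1-z-F)^+].$$
Thus $z$ is the average size of the small items on the lighter paths, and $h$ measures the room that the first large item leaves beside $z$. Put $y=z+h$. Since $F>1/2$, we have $y\le1/2$.

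**Lemma 2.** *We have $y<c$, and*
$$\mathbb E[g]\ge(1-p)h,\qquad\mathbb E[\chi(Y-y)]<c-y,\qquad q\le\frac{c-h}{1/2-h}.$$

*Proof.* Fix $x\in(0,1/2)$. Conditioning on $M>1-x$ preserves independence and removes only outcomes with $s_t=0$. It therefore makes $S$ stochastically larger. Taking complements,
$$\Pr(S\le x,\ M\le1-x)\ge\Pr(S\le x)\Pr(M\le1-x).$$
Integrating over $x$ gives $\mathbb E[g]\ge\mathbb E[\Pi(S)]$, where $\Pi(x)=\mathbb E[(1-x-M)^+]$. The function $\Pi$ is convex and nonnegative, and it vanishes for $x\ge1/2$. By Jensen's inequality and $M\le F$,
$$\mathbb E[g]\ge\mathbb E\big[(1-\chi)\,\Pi(\min\{S,1/2\})\big]\ge(1-p)\Pi(z)\ge(1-p)h.$$

Since $g=0$ whenever $\chi>0$, Lemma 1 gives $Y\ge(1-\chi)\min\{S,1/2\}+g+\chi Y$. Taking expectations yields $c>(1-p)y+\mathbb E[\chi Y]$, which is the second inequality. Its left side is nonnegative, because $Y\ge1/2\ge y$ whenever $\chi>0$. Hence $y<c$.

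Finally, $c>q/2+\mathbb E[g]\ge q/2+(1-q)h$, which gives the bound on $q$. ∎

From now on, write
$$r=1-z,\qquad\tau=L-z,\qquad D=L-y,\qquad K=r/D.$$
Then $r=\tau+c$ and $\tau=D+h$. Also $u<D\le\tau\le L$ and $K\ge1/L$.

## EC.4 The Large Items

Let $p_t=\Pr(d_t>1/2)$, which is below 1 because $p_t/2\le v_t<c$. Conditional on $d_t>1/2$, let $\ell_t$ be the mean of $d_t$, and let $\epsilon_t$ be the mean of $(r-d_t)^+$. If $p_t=0$, set $\ell_t=r$ and $\epsilon_t=0$. Then $\ell_t+\epsilon_t\ge r$ and $\epsilon_t\le r-1/2$.

Define $\eta_{T+1}=0$ and $\eta_t=(1-p_t)\eta_{t+1}+p_t\epsilon_t$, so that $\eta_1=h$. Put
$$\Delta_t=r-v_t-\eta_t,\qquad R_t(d)=\frac{r\,(V_{t+1}(d)-v_{t+1})^+}{\Delta_{t+1}}.$$
Finally, let
$$\varphi(\tau)=(\tau+c)\ln(\tau+c)-\tau\ln\tau,\qquad a_0=1-\varphi(\tau)+c\ln D,\qquad\delta=a-a_0.$$

**Lemma 3.** *Every $\Delta_t$ is positive, $\delta\ge\sum_t\mathbb E[R_t(s_t)]$, and $a_0<0.511$.*

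*Proof.* Let $\rho_t=\mathbb E[(V_{t+1}(s_t)-v_{t+1})^+]$. In period $t$, an empty knapsack can accept any large item and treat small items optimally. Hence
$$v_t\ge(1-p_t)v_{t+1}+p_t\ell_t+\rho_t,\tag{3}$$
and so
$$\Delta_t\le(1-p_t)\Delta_{t+1}-p_t(\ell_t+\epsilon_t-r)-\rho_t.$$
Since $\Delta_1>D>0$, induction shows that all $\Delta_t$ are positive.

Put $\gamma_t=-\ln(1-p_t)$, which lies in $[p_t,\ p_t/(1-p_t)]$. Using $-\ln(1-x)\ge x$ and then $\Delta_{t+1}\le r$,
$$r\ln\frac{\Delta_{t+1}}{\Delta_t}\ \ge\ r\gamma_t+r\,\frac{p_t(\ell_t+\epsilon_t-r)+\rho_t}{(1-p_t)\Delta_{t+1}}\ \ge\ \gamma_t(\ell_t+\epsilon_t)+\mathbb E[R_t(s_t)].$$
We have $\Delta_{T+1}=r$ and $\sum_t\gamma_t\ell_t\ge\sum_tp_t\ell_t=1-a$. Summing over $t$ gives
$$r\ln(r/D)\ge1-a+\sum_t\gamma_t\epsilon_t+\sum_t\mathbb E[R_t(s_t)].\tag{4}$$

Next, $0\le\epsilon_t<\tau$, so Bernoulli's inequality gives
$$\tau-\eta_t\ \ge\ (\tau-\eta_{t+1})(1-p_t\epsilon_t/\tau)\ \ge\ (\tau-\eta_{t+1})\,e^{-\gamma_t\epsilon_t/\tau}.$$
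Therefore $\sum_t\gamma_t\epsilon_t\ge\tau\ln(\tau/D)$. Substituting this into (4) proves the bound on $\delta$.

For the last claim, let
$$f(\tau)=\varphi(\tau)-c\ln\tau=(\tau+c)\ln(1+c/\tau).$$
Its derivative is $\ln(1+c/\tau)-c/\tau<0$. Thus $a_0\le1-f(\tau)\le1-f(L)=1+\ln L<0.511$. ∎

**Lemma 4.** *We have $\delta\ge\Omega/L$ and $\delta\ge K\Omega_0+(1+c-h)(\Omega-\Omega_0)$.*

*Proof.* Fix $t$ and a small size $d$. Write $V=V_{t+1}(d)$, $v=v_{t+1}$, $\omega=\omega_t(d)$ and $R=R_t(d)$. Put $C=1+c-h$, and note that $C\le1/L\le K$. By Lemma 3, it suffices to show
$$R\ge\omega/L\qquad\text{and}\qquad R\ge K(d-c)^++C\big(\omega-(d-c)^+\big).\tag{5}$$
Both are trivial if $V\le c$, so assume $V>c$. Since $r\le1$ and $v<c<V\le1$,
$$R\ge\frac{r(V-v)}{r-v}\ge\frac{V-v}{1-v}\ge\frac{V-c}{1-c}.$$
This is the first inequality in (5).

For the second, write $\Delta_t=\alpha_t+\beta_t$ with $\alpha_t=1/2-v_t>0$ and $\beta_t=r-1/2-\eta_t\ge0$. By (3), $\alpha_t\le(1-p_t)\alpha_{t+1}$. Since $\epsilon_t\le r-1/2$, we also have $\beta_t\ge(1-p_t)\beta_{t+1}$. So $\beta_t/\alpha_t$ is nonincreasing in $t$. As $\alpha_1\ge u/2$ and $\beta_1=D-u/2$, it follows that
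$$\frac{r(1/2-v)}{\Delta_{t+1}}\ge\frac{Ku}{2}.\tag{6}$$

**Case 1:** $V\le1/2$. Then $(V-v)/(1/2-v)\ge(V-c)/(1/2-c)$. So (6) gives $R\ge K\omega$, which implies (5).

**Case 2:** $V=1/2+x$ with $0<x\le1/2$. The expression
$$\frac{r(1/2+x-v)}{\Delta_{t+1}}-Cx$$
is affine in $x$. At $x=0$ it is at least $Ku/2$, by (6). At $x=1/2$ it is at least $1-C/2=(L+h)/2$, because $\Delta_{t+1}\le r-v\le r(1-v)$. This too is at least $Ku/2$, since $Ku=u+u(c+h)/D\le L+h$.

Hence $R\ge Ku/2+Cx$. Now (5) follows from $\omega=u/2+x$, $(d-c)^+\le u/2$ and $C\le K$. ∎

## EC.5 The Small Items

Let $\mu(x)=\sum_t\mathbb E[s_t\mathbf 1\{s_t>x\}]$. This function is nonincreasing. It equals $a$ for $x\le0$ and vanishes for $x\ge1/2$.

**Lemma 5.** *We have $\mu(c)\le c+\Omega$. For $x\in[0.28,c]$, we have $\mu(x)\le\kappa(1-x)+\Omega/L$.*

*Proof.* Consider the items with sizes in $(x,1/2]$. Any two of them fit together. So for such a size $d$, the value $V_{t+1}(d)$ is at least $d$ plus the expected size of the next such item, counted as zero if there is none.

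Sum this over all such items. It shows that $\Omega$ is at least the expectation of a sum in which the first such item contributes $d-c$ and every later one contributes $2d-c$.

Let $\zeta=2-c/x\in(0,1]$. For $d>x$ we have $d-c\ge\zeta d-x$ and $2d-c\ge\zeta d$. Hence $\Omega\ge\zeta\mu(x)-x$, that is,
$$\mu(x)\le\frac{x^2}{2x-c}+\frac{x}{2x-c}\,\Omega.$$
Taking $x=c$ gives the first claim.

On $[0.28,c]$, the coefficient of $\Omega$ is below $1.622<1/L$. The first term is convex in $x$. It equals $\kappa(1-x)$ at $x=c$, and it is below $0.454<0.72\kappa$ at $x=0.28$. This gives the second claim. ∎

**Lemma 6.**
$$c\,\mathbb E[n(S)]\le\lambda\,\mathbb E[\mu(1-S)]+\big((\tfrac12-\lambda)\delta-(\lambda-c)\big)\Pr(S>1).$$

*Proof.* Assume $a>0$, since otherwise both sides vanish. The sum $S-s_t$ is independent of $s_t$ and is at most $S$. So for every $x$,
$$\mathbb E[S\,\mathbf 1\{S>x\}]=\sum_t\mathbb E\big[s_t\mathbf 1\{s_t>x-(S-s_t)\}\big]\le\mathbb E[\mu(x-S)].\tag{7}$$
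In particular, $x\Pr(S>x)\le a\Pr(S>x-1/2)$.

Let $x_j=1+2j/3$, $P_j=\Pr(S>x_j)$, and $P_+=\sum_{j\ge1}P_j$. For $j\ge1$ we obtain
$$P_{j-1}\ge\Pr(S>x_j-\tfrac12)\ge\frac5{3a}P_j.\tag{8}$$

We also need a bound on $a$. By Lemma 1 and $(1-2S)^+\le\prod_t(1-2s_t)$,
$$u<1-2\,\mathbb E[\min\{S,1/2\}]\le e^{-2a}.$$
So $a<0.745$. Then (8) gives $P_j\le0.447P_{j-1}$, and hence $P_+\le0.81P_0$.

Split each interval $[x_{j-1},x_j]$ at $x_j-1/2$ and integrate the tail of $S$. By (8),
$$\mathbb E[S\,\mathbf 1\{S>1\}]=P_0+\int_1^\infty\Pr(S>x)\,dx\ \ge\ P_0+\Big(\frac12+\frac5{18a}\Big)P_+.$$
Since $\mathbb E[n(S)]=P_0+P_+$, inequality (7) at $x=1$ yields
$$c\,\mathbb E[n(S)]\le\lambda\,\mathbb E[\mu(1-S)]-(\lambda-c)P_0+\psi(a)P_+,\qquad\psi(a)=c-\frac\lambda2-\frac{5\lambda}{18a}.$$
The function $\psi(a)-0.1(a-0.511)$ increases on $(0,0.745]$. It is negative at $0.745$, where $\psi<0.0225$. Thus $\psi(a)\le0.1\delta$ by Lemma 3, and $\psi(a)P_+\le0.081\,\delta P_0\le(\frac12-\lambda)\delta P_0$. ∎

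## EC.6 Charging the Overflow

On the event $S>1/2$, define
$$X=\chi h+\lambda\mu(1-S)+\big((\tfrac12-\lambda)\delta-(\lambda-c)\big)\mathbf 1\{S>1\}-\tfrac u2\mathbf 1\{B>0\}.$$
Both $\chi$ and $\mu(1-S)$ vanish when $S\le1/2$. So (1), Lemma 2 and Lemma 6 give
$$a<c-h+2c\Omega+\mathbb E[X\,\mathbf 1\{S>1/2\}].\tag{9}$$

Let $\theta=(m+h)/D$. We claim that whenever $S>1/2$,
$$X\le\theta\big(\chi(Y-y)+Z\big)+\lambda(a_0-a^*)^++\max\{\delta/2,\ \lambda\Omega+\theta\Omega_0\}.\tag{10}$$
In Cases 2 and 3 we use $a\le a^*+(a_0-a^*)^++\delta$.

**Case 1:** $1/2<S<L$. Put $x=L-S$, so that $1-S=c+x$. If $\chi=1$, Lemma 5 gives $\mu(c+x)\le c+\Omega$. If $\chi<1$, then
$$\mu(c+x)\le c\sum_t\Pr(s_t>c+x)+\Omega_0\le c\,\Omega_0/x+\Omega_0.$$
Either way $\mu(c+x)\le c\chi+\Omega$. Since $\lambda c=m$, we get $X\le\theta\chi D+\lambda\Omega$. By Lemma 1,
$$\chi(Y-y)+Z\ge\chi(S-y)=\chi(D-x)\ge\chi D-\Omega_0,$$
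and (10) follows.

**Case 2:** $L\le S\le1$ and $B=0$. Here $\chi=1$ and $Y=S$. We have
$$\mu(1-S)\le\kappa S+(a_0-a^*)^++\delta.$$
For $S\le0.72$, this follows from Lemmas 4 and 5. For $S>0.72$, it follows from $\mu\le a$ and $a^*\le\kappa S$. Since $\lambda\kappa=m/L$ and $1\le S/L\le(S-y)/D$,
$$X\le\theta(S-y)+\lambda(a_0-a^*)^++\lambda\delta.$$
This implies (10), because $\lambda<1/2$.

**Case 3:** $S\ge L$, and either $S>1$ or $B>0$. Here $\chi=1$. Since $u/2>\lambda-c$,
$$X\le h+\lambda a-(\lambda-c)+(\tfrac12-\lambda)\delta\le h+m+\lambda(a_0-a^*)^++\delta/2.$$
The second step uses $\lambda a^*-(\lambda-c)<0.160<m$. By Lemma 1, $\theta(Y-y+Z)\ge\theta D=h+m$, so (10) holds.

Now substitute (10) into (9), and apply the bounds on $\mathbb E[Z]$ and $\mathbb E[\chi(Y-y)]$ from Lemmas 1 and 2. Note that $c-h+\theta(c-y)=2c-u(\tau+m)/D$ and $q\lambda\le2m$. We obtain
$$a<\underbrace{2c-\frac{u(\tau+m)}D+2m(a_0-a^*)^+}_{\mathrm{(I)}}\ +\ \underbrace{2c(\Omega+\theta\Omega_0)+q\max\{\delta/2,\ \lambda\Omega+\theta\Omega_0\}}_{\mathrm{(II)}}.\tag{11}$$

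## EC.7 Completing the Proof

**Lemma 7.** $\mathrm{(I)}\le a_0$.

*Proof.* Let $A=2c-u(\tau+m)/D$. We regard $A$ and $a_0$ as functions on $u\le D\le\tau\le L$.

**Case 1:** $a_0\le a^*$. We need $A\le a_0$. Over all $D>0$, the difference $A-a_0$ is largest at $D=u(\tau+m)/c$. Its value there is
$$c-1+\varphi(\tau)-c\ln\frac{u(\tau+m)}c.$$
At $\tau=u$ this equals $-L+L\ln(L/u)=0$. Its derivative in $\tau$ is $\ln(1+c/\tau)-c/(\tau+m)$. So it suffices to show that
$$\frac{c}{\ln(1+c/\tau)}-\tau\ge m\qquad\text{for }\tau\ge u.$$
Equality holds at $\tau=u$. With $\xi=c/\tau$, the left side has derivative
$$\frac{\xi^2}{(1+\xi)\ln^2(1+\xi)}-1.$$
This is nonnegative by the standard inequality $\ln(1+\xi)\le\xi/\sqrt{1+\xi}$.

**Case 2:** $a_0>a^*$. We show that $H=A-(1-2m)a_0-2ma^*$ is negative on the whole domain. Using $(1-2m)c=u(1+m)$,
$$\frac{\partial H}{\partial D}=\frac{u(\tau+m)-u(1+m)D}{D^2}\ge\frac{um(1-\tau)}{D^2}>0.$$
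So we may take $D=\tau$, where
$$H=2c-u-\frac{um}\tau-(1-2m)(1-f(\tau))-2ma^*.$$
With $\xi=c/\tau\ge\kappa$, the derivative of this expression in $\tau$ is
$$\xi^2\Big(\frac{um}{c^2}-(1-2m)\,\frac{\xi-\ln(1+\xi)}{\xi^2}\Big).$$
The last fraction equals $\int_0^1\frac{x}{1+\xi x}\,dx$. It therefore decreases in $\xi$, and at $\xi=\kappa$ it is below $0.356$. Since $um/c^2>0.243$ and $0.356(1-2m)<0.241$, the derivative is positive. So $H$ is largest at $D=\tau=L$, where
$$H<0.4897-0.3449-0.1473<0.\qquad∎$$

**Lemma 8.** $\mathrm{(II)}\le\delta$.

*Proof.* Put $w=c-h>0$. Lemmas 2 and 4 give
$$q\le\frac{w}{w+u/2},\qquad\delta\ge K\Omega_0+(1+w)(\Omega-\Omega_0).$$
Since $\tau\le L$, we also have
$$\frac{1+\theta}K=\frac{\tau+m}{\tau+c}\le L+m=2c.\tag{12}$$
For each branch of the maximum in (II), we compare the coefficients of $\Omega_0$ and of $\Omega-\Omega_0$.

**Case 1:** the maximum is $\delta/2$. It suffices to show
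$$2c(1+\theta)\le(1-q/2)K\qquad\text{and}\qquad2c\le(1-q/2)(1+w).$$
The first follows from (12) and $4c^2<0.601<L\le1-q/2$.

For the second, use $1-q/2\ge(w+u)/(2w+u)$. The inequality then reduces to $w^2-(1-3u)w+u^2\ge0$. This holds because $0<1-3u<2u$.

**Case 2:** the maximum is $\lambda\Omega+\theta\Omega_0$. It suffices to show
$$2c+\lambda q\le1+w\qquad\text{and}\qquad2c(1+\theta)+q(\lambda+\theta)\le K.$$
The first reduces to $w^2-(\lambda-3u/2)w+u^2/2\ge0$. This holds because $0<\lambda-3u/2<0.08<\sqrt2\,u$.

For the second, $r>L>1-\lambda$ gives
$$\frac{\lambda+\theta}K=\lambda+\frac{(1-\lambda)h}r\le\lambda+h.$$
By Lemma 2,
$$q(\lambda+h)\le\frac{(c-h)(\lambda+h)}{1/2-h}\le0.395.$$
The last step is equivalent to $h^2-(0.395+c-\lambda)h+(0.1975-m)\ge0$. The discriminant of this quadratic is below $0.133-0.142<0$. With (12), the left side of the second inequality is at most $(4c^2+0.395)K<K$. ∎

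By (11) and Lemmas 7 and 8, we have $a<a_0+\delta=a$, which is impossible. Hence $v_1\ge c$, and Theorem 1 follows. ∎
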